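\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{\bf Theorem}[section]
\newtheorem{propo}[theo]{\bf Proposition}
\newtheorem{lemma}[theo]{\bf Lemma}
\newtheorem{prob}[theo]{\bf Problem}
\newtheorem{defi}[theo]{\bf Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{{\rm Sym}}

\begin{document}

\title{On the typical ranks of semi-tall tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rank is {\em typical} for a format of real tensors if it is taken on a
non-empty open set. Sumi, Miyazaki and Sakata found many $m$ and $n$ for
which the format $m\times n\times((m-1)(n-1)+1)$ has two typical ranks,
but for each $m\geq5$ their criteria leave infinitely many $n$ undecided.
We prove that there are always exactly two, also for tensors of higher
order and for partially symmetric tensors.

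Behind this lies the answer to a problem of Ranestad, Seigal and Wang:
a linear section of a Segre--Veronese variety of degree $D$ can consist of
$D$ points of which any number congruent to $D$ modulo $2$ are real.
The proof turns a chess colouring, like that used by Sj\"ostrand for Young tableaux,
into a set of bilinear equations, and repeats it once for each binary digit.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Almost all complex tensors of a given format have the same rank. Real
tensors behave differently: a Gaussian $2\times2\times2$ tensor has rank
$2$ with positive probability and rank $3$ with positive probability.
Deciding which formats split in this way is an old problem from data
analysis (see~\cite{tbk,friedland}). Here we treat the family that begins
with $2\times2\times2$:

{\em Do the real tensors of format $m\times n\times((m-1)(n-1)+1)$ have
two typical ranks for all $m,n\geq2$?}

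What is needed is a system of $m+n-2$ bilinear equations on
$\R^m\times\R^n$ with very few real solutions. For $m=2$ and $n=3$, call
the variables $f_{-1},f_0$ and $g_0,g_1,g_2$, and distribute the products
$f_xg_y$ among three equations:
$$
\begin{array}{c|c|c|c|}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{g_0}&
\multicolumn{1}{c}{g_1}&\multicolumn{1}{c}{g_2}\\ \cline{2-4}
f_{-1}&F_1&F_3&F_2\\ \cline{2-4}
f_0& &-F_2&F_3\\ \cline{2-4}
\end{array}
\qquad\qquad
\begin{array}{l}
F_1=f_{-1}g_0,\\
F_2=f_{-1}g_2-f_0g_1,\\
F_3=f_{-1}g_1+f_0g_2.
\end{array}
$$
Up to scaling there are three complex solutions with $f,g\neq0$. Only one
is real, because $F_2^2+F_3^2=(f_{-1}^2+f_0^2)(g_1^2+g_2^2)$. Notice that
$F_1$ and $F_2$ occupy one colour class of a chessboard.

We will build such a system, with at most one real solution, on every
rectangular board (proposition~\ref{propo:bilinear}). This answers the
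question above, for tensors of any order (theorem~\ref{theo:ranks}).
It also determines the possible numbers of real solutions
(theorem~\ref{theo:counts}) and tells when real decompositions can be
unique (theorem~\ref{theo:unique}).

The theme of cancelling in pairs comes from Sj\"ostrand's work on
sign-imbalance~\cite{sjostrand}. He colours a shape like a chessboard and
cancels in pairs all tableaux that do not respect the colouring. For a hook
with arm $a$ and leg $b$, the survivors, if there are any, correspond to
the tableaux on a hook of half the size. Tableaux on this hook are as many
as the complex solutions of $a+b$ bilinear equations, and the best general
construction so far leaves one real solution for each survivor. We use a
similar halving that can be applied again to its own output, until at most
one solution is left.

\section{Preliminaries}
\noindent
Fix positive integers $a_1,\ldots,a_k$ and $d_1,\ldots,d_k$, and put
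$$V=\Sym^{d_1}\R^{a_1+1}\otimes\cdots\otimes\Sym^{d_k}\R^{a_k+1}.$$
Ordinary tensors correspond to $d_1=\cdots=d_k=1$. Throughout the paper,
$$u=a_1+\cdots+a_k,\qquad \ell=\dim V-u,\qquad
D=\frac{u!}{a_1!\cdots a_k!}\,d_1^{a_1}\cdots d_k^{a_k}.$$
We have $\ell\geq2$ except in the trivial case $k=d_1=1$.
For $m\times n$ matrices, $\ell=(m-1)(n-1)+1$ and $D=\binom{m+n-2}{m-1}$.

An element of $V$ is {\bf decomposable} if it is a multiple of some
$x_1^{d_1}\otimes\cdots\otimes x_k^{d_k}$. Over $\C$ the decomposable
elements form the cone over the {\bf Segre--Veronese variety}
$X\cong\PP^{a_1}\times\cdots\times\PP^{a_k}$, which has dimension $u$ and
degree $D$.

The {\bf rank} of a tensor $T\in V\otimes\R^\ell$ is the least $R$ such
that $T=\sum_{i=1}^Rv_i\otimes z_i$ with decomposable $v_i\in V$ and
$z_i\in\R^\ell$. Decompositions that differ only in the order of the terms
are identified. The {\bf slices} of $T$ are its $\ell$ components in $V$,
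and $L_T$ denotes their span.

A {\bf form} is a linear function on $V$, or equivalently a polynomial that
is homogeneous of degree $d_i$ in $x_i$ for each $i$. A {\bf system} is a
sequence of $u$ real forms, and its {\bf solutions} are their common zeros
in $X$. A solution is {\bf simple} if the Jacobian of the system in an
affine chart is invertible there.

A value of a function of real tensors, or of systems, is {\bf typical} if
it is taken on a non-empty Euclidean open set. A property holds for
{\bf general} data if it holds on a non-empty Zariski open set of complex
data. Such a property holds on a dense open set of real data.

We will use two classical facts about linear sections, for $\ell\geq2$.
\begin{enumerate}
\item[(A)] The zeros in $X$ of $u-1$ general forms make up a smooth
irreducible curve, which spans the common kernel of the forms. A general
system has $D\geq\ell$ complex solutions, all simple, and any $\ell$ of
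them are linearly independent. This follows from Bertini's theorem,
\cite[proposition 18.10]{harris} and the general position theorem
\cite[p.~109]{acgh}.
\item[(B)] Two general linear forms on a smooth projective curve define a
map to $\PP^1$ whose critical points are non-degenerate and have distinct
critical values. In other words, a general pencil is a Lefschetz pencil
\cite[section 2.1]{voisin}.
\end{enumerate}
Recall also Kummer's theorem: $\binom{a+b}{a}$ is odd if and only if the
binary expansions of $a$ and $b$ have no $1$ in the same position.

\section{The typical rank problem and our results}
\noindent
For $3\leq m\leq n$, a format $m\times n\times p$ is called
{\em semi-tall} if $(m-1)(n-1)+1\leq p\leq(m-1)n$. Sumi, Miyazaki and
Sakata~\cite{sms1} proved that, when $p>(m-1)(n-1)+1$, there are two
typical ranks if and only if there is a nonsingular bilinear map
$\R^m\times\R^n\to\R^{mn-p}$. In~\cite{sms2} they showed that this
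criterion fails for the smallest $p$, and obtained partial results there.
That leaves part (a) of the following problem. Part (b) was studied by
Ranestad, Seigal and Wang~\cite{rsw}.
\begin{prob}\label{prob:main}
\mbox{}
\begin{enumerate}
\item[(a)] Find the typical ranks of the format
$m\times n\times((m-1)(n-1)+1)$.
\item[(b)] For each Segre--Veronese variety, find the typical numbers of
real solutions of a system.
\end{enumerate}
\end{prob}

\noindent
In (a) the answer is known to be $\{\ell\}$ or $\{\ell,\ell+1\}$, and it is
the latter precisely when some typical number of real solutions is less
than $\ell$; see~\cite{friedland,sms2,ber}. Ten Berge and Kiers~\cite{tbk}
settled $m=2$, and Friedland~\cite{friedland} settled $m=n$. When $D$ is
even, the nonsingular bilinear maps of Lam~\cite{lam} give a system without
real solutions. The difficulty is therefore odd $D$, where every system has
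a real solution.

For odd $D$, the construction in~\cite{sms2} amounts to the following. Put
$a=m-1$ and $b=n-1$, fix a square-free real polynomial $\varphi$ of degree
$a+b$ with at most one real root, and ask for polynomials $f$ and $g$ of
degrees $a$ and $b$ with $fg\in\R\varphi$. The number of real solutions is
\begin{equation}\label{eq:hook}
\binom{\lfloor(a+b)/2\rfloor}{\lfloor a/2\rfloor}.
\end{equation}
This is the sign-imbalance of the hook $(a+1,1^b)$; compare
\cite[lemmas 4.1 and 6.3]{sjostrand}. Soprunova and Sottile~\cite{ss}
explained in general why sign-imbalance bounds the number of real solutions
of systems of this special kind from below. For fixed $m\geq5$ the
number~(\ref{eq:hook}) grows faster than $\ell=ab+1$. Thus infinitely many
formats escape both constructions, for instance $5\times27\times105$ and
$9\times17\times129$.

We solve (a) in every order:
\begin{theo}\label{theo:ranks}
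If $\ell\geq2$, the typical ranks in $V\otimes\R^\ell$ are exactly $\ell$
and $\ell+1$. In particular, for all $m,n\geq2$ the format
$m\times n\times((m-1)(n-1)+1)$ has the typical ranks $(m-1)(n-1)+1$ and
$(m-1)(n-1)+2$.
\end{theo}

Concerning (b), it is shown in~\cite{rsw} that the typical numbers run in
steps of two from some minimum up to $D$. The minimum is found there in
special cases; for example, it is zero if some $d_i$ is even or two of the
$a_i$ are odd. To our knowledge it has been unknown for general odd $D$.
\begin{theo}\label{theo:counts}
An integer $N$ is a typical number of real solutions if and only if
$0\leq N\leq D$ and $N\equiv D\pmod2$.
\end{theo}

A general complex tensor of our format has $\binom D\ell$ decompositions
with $\ell$ terms. Angelini, Bocci and Chiantini~\cite{abc} gave examples
where a real decomposition is nevertheless unique on an open set. We can
now say exactly when this happens.
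\begin{theo}\label{theo:unique}
Let $\ell\geq2$. There is a non-empty open set of tensors in
$V\otimes\R^\ell$ having exactly one real decomposition with $\ell$ terms
if and only if $D\equiv\ell\pmod2$.
\end{theo}

All three theorems rest on the bilinear case.
\begin{propo}\label{propo:bilinear}
For all $a,b\geq1$ there are $a+b$ bilinear forms on
$\R^{a+1}\times\R^{b+1}$, with coefficients $0$ and $\pm1$, that have
\begin{enumerate}
\item[(a)] exactly one real solution, which is simple, if $\binom{a+b}a$ is
odd;
\item[(b)] no real solution if $\binom{a+b}a$ is even.
\end{enumerate}
\end{propo}
\noindent
The new part is (a). The existence statement in (b) is Lam's~\cite{lam},
and bilinear constructions governed by binary digits go back to him and to
Milgram~\cite{milgram}. We include (b) because the same lemma proves it in
a few lines. The passage from real solutions to ranks follows the lines
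of~\cite{friedland,ber,rsw}, but we give the proofs.

Section~\ref{sec:chess} introduces the chess equations and proves
proposition~\ref{propo:bilinear}. In section~\ref{sec:counts} we substitute
these equations into each other to get theorem~\ref{theo:counts}.
Theorems~\ref{theo:ranks} and~\ref{theo:unique} are deduced in
section~\ref{sec:ranks}.

\section{Chess equations and proposition~\ref{propo:bilinear}}
\label{sec:chess}
\noindent
We write the two vectors as real Laurent polynomials $f=\sum f_xt^x$ and
$g=\sum g_yt^y$, and place the product $f_xg_y$ on the square $(x,y)$.
The square is {\em white} if $x+y$ is odd and {\em black} otherwise.
Put
\begin{equation}\label{eq:white}
W(f,g)=\frac{f(s)g(-s)-f(-s)g(s)}2
=\sum_{(x,y)\ {\rm white}}(-1)^yf_xg_y\,s^{x+y}.
\end{equation}
The black squares have cancelled, and only odd powers of $s$ remain.

The black squares form two boards of half the size, one with both
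coordinates even and one with both coordinates odd. We colour these boards
in their turn, and so on. After $j$ steps there are $B=2^j$ boards, indexed
by $0\leq r<B$, and board $r$ consists of the squares $(r+Bx,r+By)$.
Accordingly, at level $j$ we write
$$f(t)=\sum_{r=0}^{B-1}t^rf^{[r]}(t^B),\qquad
f^{[r]}(s)=\sum_xf_{r+Bx}\,s^x,$$
and likewise for $g$.

\begin{defi}
Choose a weight $w_{j,r}\in\{1,-s^2\}$ for each $j\geq0$ and
$0\leq r<2^j$, and let
$$E_j(f,g)=\sum_{r=0}^{2^j-1}w_{j,r}\,W(f^{[r]},g^{[r]}).$$
The {\em chess equations of level $j$} state that all coefficients of the
odd Laurent polynomial $E_j(f,g)$ vanish.
\end{defi}
\noindent
These equations are bilinear, with coefficients $0$ and $\pm1$. It saves a
great many equations to add the contributions of all boards on a level. The
next lemma shows that over the reals we can afford to do so.

\begin{lemma}\label{lemma:halving}
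For any choice of weights, if the non-zero real Laurent polynomials $f$ and
$g$ satisfy the chess equations of all levels, then $g$ is a constant
multiple of $f$.
\end{lemma}
\begin{proof}
We show by induction that $g/f$ lies in the field $\R(t^{2^j})$ for every
$j$. For $j=0$ there is nothing to prove. Let $B=2^j$ and suppose that
$g=\rho(t^B)f$ with $\rho\in\R(s)$. Since $1,t,\ldots,t^{B-1}$ is a basis
of $\R(t)$ over $\R(t^B)$, we have $g^{[r]}=\rho f^{[r]}$ for every $r$.
Hence
$$0=E_j(f,g)=\frac{\rho(-s)-\rho(s)}2\,
\sum_rw_{j,r}\,f^{[r]}(s)f^{[r]}(-s).$$
Evaluate the last sum at a non-zero purely imaginary $s$. Both possible
weights are then positive, and $f^{[r]}(s)f^{[r]}(-s)=|f^{[r]}(s)|^2$
because $f$ is real. As some $f^{[r]}$ is non-zero, the sum is not the zero
Laurent polynomial. Therefore $\rho(-s)=\rho(s)$, which means that
$\rho\in\R(s^2)$ and $g/f\in\R(t^{2B})$.

A non-constant element of $\R(t^B)$ has degree at least $B$ as a rational
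function of $t$. Taking $B$ large, we see that $g/f$ is constant.
\end{proof}

It remains to position the board and count the equations. For the rest of
this section let
$$\alpha_j=\lfloor a/2^j\rfloor,\qquad\beta_j=\lfloor b/2^j\rfloor.$$
Since $\lceil\alpha_j/2\rceil=\alpha_j-\alpha_{j+1}$, and likewise for
$\beta_j$, we have
\begin{equation}\label{eq:telescope}
\sum_{j\geq0}\bigl(\lceil\alpha_j/2\rceil+\lceil\beta_j/2\rceil\bigr)=a+b.
\end{equation}

\begin{lemma}\label{lemma:fit}
Suppose that $\binom{a+b}a$ is odd. Let $f$ have exponents in $[-a,0]$ and
$g$ in $[0,b]$, and choose
$$w_{j,r}=\begin{cases}1&\text{if }r+(a\bmod2^j)<2^j,\\
-s^2&\text{otherwise.}\end{cases}$$
Then all exponents of $E_j(f,g)$ lie in $[-\alpha_j,\beta_j]$.
\end{lemma}
\begin{proof}
Let $B=2^j$, $a=B\alpha_j+a'$ and $b=B\beta_j+b'$. By Kummer's theorem no
carries occur when $a$ and $b$ are added in binary, so $a'+b'<B$. The
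exponents $x$ of $f^{[r]}$ and $y$ of $g^{[r]}$ satisfy
$$-\Bigl\lfloor\frac{a+r}B\Bigr\rfloor\leq x\leq-\frac rB,\qquad
0\leq y\leq\Bigl\lfloor\frac{b-r}B\Bigr\rfloor.$$
If $r+a'<B$, this gives $-\alpha_j\leq x\leq0$ and $0\leq y\leq\beta_j$, so
$x+y$ lies in the required interval.

If $r+a'\geq B$, then $r>b'\geq0$. Now $-\alpha_j-1\leq x\leq-1$ and
$0\leq y\leq\beta_j-1$. The weight raises the exponent by two, and
$-\alpha_j+1\leq x+y+2\leq\beta_j$.
\end{proof}

\begin{proof}[\bf Proof of proposition~\ref{propo:bilinear}]
(a) Take $f$, $g$ and the weights as in lemma~\ref{lemma:fit}. Our forms
are the coefficients of $s^e$ in $E_j(f,g)$, for all $j\geq0$ and all odd
$e\in[-\alpha_j,\beta_j]$. There are
$\lceil\alpha_j/2\rceil+\lceil\beta_j/2\rceil$ of them on level $j$, and
$a+b$ in total by~(\ref{eq:telescope}). By lemma~\ref{lemma:fit} all other
chess equations hold identically.

In a real solution, $f$ and $g$ are proportional by
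lemma~\ref{lemma:halving}. The intervals $[-a,0]$ and $[0,b]$ have only $0$
in common, so both $f$ and $g$ are constant. Conversely $f=g=1$ is a
solution.

To see that it is simple, use the chart $f_0=g_0=1$, in which the solution
is the origin. The boards with $r\neq0$ contribute only quadratic terms.
Since $w_{j,0}=1$, formula~(\ref{eq:white}) shows that the linear part of
the coefficient of $s^e$ in $E_j$ is
\begin{equation}\label{eq:linear}
f_{2^je}\quad\text{if }e<0,\qquad\qquad-g_{2^je}\quad\text{if }e>0.
\end{equation}
Every non-zero integer in $[-a,b]$ equals $2^je$ for exactly one of our
pairs $(j,e)$. Thus the Jacobian is a signed permutation matrix.

(b) Let $f$ have exponents in $[0,a]$ and $g$ in $[0,b]$, and let all
weights be $1$. Then $E_j$ is an odd polynomial of degree at most
$\alpha_j+\beta_j$, so level $j$ needs
$\lceil(\alpha_j+\beta_j)/2\rceil$ equations. This is the $j$th term
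of~(\ref{eq:telescope}), except that it is one less when $\alpha_j$ and
$\beta_j$ are both odd. By Kummer's theorem the exception occurs at least
once, so we have used at most $a+b-1$ equations.

Add the equation $\sum_xf_xg_x=0$, and repeat it if necessary to get $a+b$
equations. It fails when $g$ is a non-zero real multiple of $f\neq0$, so by
lemma~\ref{lemma:halving} there is no real solution.
\end{proof}

\paragraph{\bf Remark.}
For $a=1$ and $b=2$ we get $E_0=F_1s^{-1}+F_2s$ and $E_1=-F_3s$, where
$F_1,F_2,F_3$ are the forms in the introduction.

\section{Substitution and theorem~\ref{theo:counts}}\label{sec:counts}
\noindent
Call a system {\bf minimal} if either $D$ is even and it has no real
solution, or $D$ is odd and it has exactly one real solution, which is
simple. Nothing is required of the non-real solutions.

\begin{propo}\label{propo:minimal}
A minimal system exists for all $a_1,\ldots,a_k$ and $d_1,\ldots,d_k$.
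\end{propo}
\begin{proof}
First let all $d_i=1$, and use induction on $k$. For $k=1$ take $a_1$
independent linear forms. For $k\geq2$ put $a=a_1+\cdots+a_{k-1}$ and
$b=a_k$. Then $D=\binom{a+b}aD'$, where $D'$ is the degree for the first
$k-1$ factors.

Let $F_1,\ldots,F_a$ be a minimal system in $x_1,\ldots,x_{k-1}$. Choose
one more multilinear form $F_0$ in these variables, non-zero at the real
solution if there is one. Then the vector $(F_0,\ldots,F_a)$ is non-zero at
every real point. Substitute this vector for $f$, and $x_k$ for $g$, in the
forms of proposition~\ref{propo:bilinear}. We get $a+b=u$ multilinear
forms.

If $\binom{a+b}a$ is even, they have no real solution. If it is odd, we
make the substitution as $f_{-i}=F_i$. The real solutions are then given by
$$F_1=\cdots=F_a=0,\qquad g_1=\cdots=g_b=0,$$
so there is one if $D'$ is odd and none if $D'$ is even.
By~(\ref{eq:linear}), the differentials of the new forms at a real solution
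are non-zero multiples of $dF_1,\ldots,dF_a,dg_1,\ldots,dg_b$. These are
independent, so the system is minimal.

Next let all $d_i$ be odd. Then $D$ has the same parity as in the
multilinear case. Multiply each form of a minimal multilinear system by the
polynomial $\prod_i|x_i|^{d_i-1}$, where $|\cdot|$ is the Euclidean norm.
This factor is positive at real points, so it changes neither the real
solutions nor their simplicity.

Finally suppose that some $d_i$, say $d_1$, is even. Then $D$ is even. If
$k=1$, let every form be $|x_1|^{d_1}$. If $k\geq2$, take $u$ general real
forms in $x_2,\ldots,x_k$ of degrees $d_2,\ldots,d_k$. They have no common
zero, since $u>a_2+\cdots+a_k$. Multiplying them by $|x_1|^{d_1}$ gives a
system without real solutions.
\end{proof}

Our systems are very special, but only their real solutions matter when we
perturb them.
\begin{lemma}\label{lemma:stable}
If all real solutions of a system are simple, their number is finite and is
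the same for all nearby systems. In particular it is typical.
\end{lemma}
\begin{proof}
The real points of $X$ form a compact manifold and the solutions are
isolated in it, so they are finitely many. By the implicit function theorem
they have disjoint open neighbourhoods each containing exactly one real
solution of every nearby system. On the compact complement of these
neighbourhoods the forms have no common zero, and this persists under small
perturbations.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:counts}]
The case $k=d_1=1$ is linear algebra, so let $\ell\geq2$. By~(A), a general
system has $D$ complex solutions, and the non-real ones come in conjugate
pairs. Hence the conditions on $N$ are necessary.

Let $(F_1,\ldots,F_u)$ be a minimal system. Let $(G_1,\ldots,G_u)$ be a
system in which each form is a product of general real linear forms, $d_i$
of them in $x_i$ for each $i$. At any point at most $a_i$ of all the linear
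forms in $x_i$ vanish. So at a solution exactly one factor of each $G_h$
vanishes, and exactly $a_i$ of these factors belong to $x_i$. There are $D$
ways to select the factors, and each gives one real simple solution.

By lemma~\ref{lemma:stable} we may perturb the $2u$ forms so that they are
jointly general, while the two systems keep $D\bmod2$ and $D$ real
solutions respectively. We pass from the first system to the second, one
form at a time, through the systems
$$\bigl(G_1,\ldots,G_{h-1},\ (1-\tau)F_h+\tau G_h,\
F_{h+1},\ldots,F_u\bigr),\qquad0\leq\tau\leq1.$$
By~(A), the $u-1$ fixed forms cut out a smooth curve $C$. The real
solutions make up the fibre over $\tau$ of the map
$$F_h/(F_h-G_h):C(\R)\longrightarrow\PP^1(\R).$$
The values $0$ and $1$ are regular. By~(B), the size of the fibre changes
by two when $\tau$ passes a critical value, and it is constant in between.
Thus every $N\equiv D\pmod2$ with $0\leq N\leq D$ occurs at a regular value
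for some $h$. It is typical by lemma~\ref{lemma:stable}.
\end{proof}

\section{The proofs of theorems~\ref{theo:ranks} and~\ref{theo:unique}}
\label{sec:ranks}
\noindent
In this section $\ell\geq2$. Given $v_1,\ldots,v_R\in V$, we can write
$T=\sum v_i\otimes z_i$ if and only if every slice of $T$ is a linear
combination of the $v_i$. So the rank of $T$ is the least number of real
decomposable elements whose span contains $L_T$.

For a general $T$, the space $L_T$ has dimension $\ell$ and codimension
$u$. It is therefore the common kernel of a system, and we let $N(T)$ be
the number of real solutions of that system. The maps to the Grassmannian
that send $\ell$ independent slices to their span, and $u$ independent
forms to their kernel, are both continuous, open and onto. Hence the
typical values of $N(T)$ are those listed in theorem~\ref{theo:counts}.

\begin{lemma}\label{lemma:decompositions}
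A general real tensor $T$ has rank at least $\ell$, and it has exactly
$\binom{N(T)}\ell$ real decompositions with $\ell$ terms.
\end{lemma}
\begin{proof}
The rank is at least $\dim L_T=\ell$. In a decomposition with $\ell$ terms
the $v_i$ must be a basis of $L_T$, so they represent $\ell$ distinct real
solutions. Conversely, by~(A), any $\ell$ real solutions give a basis of
$L_T$. The basis determines the $z_i$, and rescaling $v_i$ does not change
the term $v_i\otimes z_i$.
\end{proof}

\begin{lemma}\label{lemma:upper}
The tensors of rank at most $\ell+1$ are dense in $V\otimes\R^\ell$.
\end{lemma}
\begin{proof}
By~(A), there is a non-empty Zariski open set $\Omega$ of
$(\ell+1)$-dimensional complex subspaces $L'$ such that $X\cap\PP(L')$ is a
smooth irreducible curve spanning $L'$. Consider the complex tuples
$(T,x_1,\ldots,x_k)$ for which the slices of $T$ and
$v=x_1^{d_1}\otimes\cdots\otimes x_k^{d_k}$ together span a member of
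$\Omega$. They form a Zariski open set. It is non-empty, since we may start
from any $L'\in\Omega$, choose $v$ on its curve and extend $v$ to a basis
of $L'$. So a dense set of real tuples has this property.

For such a real tuple the curve is defined over $\R$ and has the smooth
real point $v$. It therefore has infinitely many real points. Being
irreducible and spanning $L'$, it meets each hyperplane of $\PP(L')$ in
finitely many points, so its real points span $L'$ as well. Thus $\ell+1$
real decomposable elements span a space containing $L_T$.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:ranks}]
By the two lemmas, no rank other than $\ell$ and $\ell+1$ is typical. By
theorem~\ref{theo:counts} there is a non-empty open set of general tensors
with $N(T)=D\geq\ell$, and these have rank $\ell$ by
lemma~\ref{lemma:decompositions}.

There is also a non-empty open set $U$ of general tensors with
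$N(T)\leq1<\ell$. These have rank at least $\ell+1$, so by
lemma~\ref{lemma:upper} the tensors of rank exactly $\ell+1$ are dense in
$U$. They form a semialgebraic set, which must then have interior points.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{theo:unique}]
By lemma~\ref{lemma:decompositions}, a general real tensor has exactly one
real decomposition with $\ell$ terms if and only if $N(T)=\ell$. Since
$\ell\leq D$, theorem~\ref{theo:counts} says that this value is typical if
and only if $\ell\equiv D\pmod2$.
\end{proof}

For the format $5\times27\times105$, for example, $D=27405$. The typical
ranks are $105$ and $106$, and on a non-empty open set exactly one of the
$\binom{27405}{105}$ complex decompositions is real.

\section{Possible generalizations}
\noindent
A product of projective spaces is the toric variety of the order polytope
of a disjoint union of chains. For an arbitrary finite poset, the degree of
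that variety is the number of linear extensions, and Soprunova and
Sottile~\cite{ss} relate the sign-imbalance of the poset to the real
solutions of special systems. Theorem~\ref{theo:counts} shows that for
unions of chains only a parity condition remains when all systems are
allowed. Our proof uses the multiplication of polynomials, and we do not
know what should replace it for other posets.

We end with some questions that this paper does not answer.
\begin{itemize}
\item Does every order polytope support a system with at most one real
solution on the whole toric variety, that solution being simple?
\item Does theorem~\ref{theo:counts} hold when the forms have different
multidegrees, with $D$ replaced by the multihomogeneous B\'ezout number?
\item What are the typical ranks of the format
$m\times n\times(m-1)(n-1)$? One would have to control the real solutions
of all systems in a linear family at once.
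\item Semi-tall formats with $p>(m-1)(n-1)+1$ lead, by~\cite{sms1}, to the
classical existence problem for nonsingular bilinear maps, which is open in
general. Can chess equations with other weights, or on other boards, give
new such maps?
\end{itemize}

\end{document}
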